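\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\renewcommand{\subsection}{\par\medskip\refstepcounter{subsection}%
  \noindent\textbf{(\thesubsection)} }

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\F{\mathbb{F}} \def\A{\mathbb{A}} \def\T{\mathbb{T}} \def\PP{\mathbb{P}}
\def\OO{\mathscr{O}} \def\bN{\mathbf{N}}
\let\mf\mathfrak \let\mc\mathcal \let\ol\overline
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br} \DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\Frob}{\mathrm{Frob}}
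\newcommand{\fl}{\mathrm{fl}} \newcommand{\spl}{\mathrm{sp}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short proof of potential modularity in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that an odd, finitely ramified, weight two $p$-adic
representation of a totally real field is potentially modular, under the
Taylor--Wiles hypothesis. We give a simpler proof, in the same generality.
The auxiliary abelian variety is chosen to resemble the given
representation at every finite place, so that a minimal modularity lifting
theorem is enough at $p$. There is then no need to classify the components
of local deformation rings, or to lower the level. These two steps are
replaced by a factorization of $2\times 2$ matrices and by a hyperplane
section of a Hilbert modular variety.
\end{abstract}

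\maketitle
\tableofcontents

\section{Introduction}

\subsection
Let $F$ be a totally real field and $p$ an odd prime. A two dimensional
$p$-adic representation of a $p$-adic field has \emph{weight two} if it is
de Rham with Hodge--Tate weights $0$ and $-1$ at every embedding. A
representation $\rho:G_F\to\GL_2(\ol\Q_p)$ has weight two if this holds at
all places above $p$ and $\chi_p^{-1}\det\rho$ has finite order, $\chi_p$
being the cyclotomic character. We impose two conditions on its reduction.
\begin{enumerate}
\item[(A1)] $\ol\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
\item[(A2)] $[F(\zeta_5):F]=4$ in case $p=5$ and $\ol\rho$ has projective
image $\PGL_2(\F_5)$.
\end{enumerate}
Call a representation \emph{modular} if it is attached to a cuspidal
Hilbert eigenform of parallel weight two. We prove the following theorem of
Snowden.

\begin{theorem}\label{main}
Let $\rho:G_F\to\GL_2(\ol\Q_p)$ be finitely ramified, odd and of weight
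two, and assume (A1) and (A2). Then $\rho$ is potentially modular.

More precisely, let $M/F$ be finite. There are linearly disjoint finite
Galois extensions $M'$ and $F'$ of $F$, with $M\subset M'$ and $F'$ totally
real, such that $\rho|_{G_{F''}}$ is modular for every totally real number
field $F''\supset F'$ which is linearly disjoint from $M'$ over $F$.
\end{theorem}

The first assertion is \cite[Theorem~1.1.1]{Sn}, with $p=5$ included, and
the second is its refinement \cite[Theorem~5.1.2]{Sn}. At places above $p$,
the field $F$ may be ramified, and $\rho$ need be neither ordinary nor
potentially crystalline.

\subsection
Like \cite{Sn}, we follow the strategy of Taylor \cite{Ta2}. One finds an
abelian variety $A$ over an extension of $F$ which gives $\ol\rho$ modulo
$p$ and a dihedral representation modulo another prime $\ell$. One then
lifts modularity, first at $\ell$ and then at $p$.

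In \cite{Sn}, the lifting theorem at $p$ has to overcome two discrepancies
between $A$ and $\rho$. Above $p$ they share only a coarse invariant, their
``type.'' One must therefore show that the type determines a component of
the local deformation ring. This rests on Kisin's moduli of finite flat
group schemes, their local models, and the connectedness theorems of Kisin
\cite{Ki2} and Gee \cite{Ge}. Away from $p$, the variety $A$ has bad
reduction at unknown places, which are removed by the level lowering of
\cite{SW}. The general theorems of \cite{BLGGT} give another approach when
$\rho$ is potentially crystalline. They use unitary groups, and their local
hypothesis is verified in \cite[Lemma~4.4.1]{GK} by means of the same
connectedness theorems.

We remove both discrepancies when choosing $A$. Above $p$ we show only that
each component contains a reducible point, and hence, over an extension,
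the Tate module of a CM abelian variety. Whether two such points lie on the
same component does not matter. Away from $p$ we prevent unwanted bad
reduction by taking $A$ on a hyperplane section which misses the cusps. The
lifting theorem that remains is a direct consequence of patching. It is
weaker than the lifting theorem of \cite{Sn}, which we do not reprove. The
only change of level left is an elementary level raising argument at $\ell$.

\subsection
The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{s:local} we join any crystalline weight two lift of the
trivial representation to a reducible one. This is a form of potential
diagonalizability \cite{BLGGT,GK}; only the brevity of the proof is new.
Our factorization is a matrix version of the splitting resolution of
Pappas--Rapoport \cite{PR}, which Bartlett \cite{Ba} and
Bartlett--Le Hung--Levin \cite{BLL} have used for the same purpose.
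\item In \S\ref{s:lift} we prove the lifting theorems. The method is that of
Taylor--Wiles \cite{TW}, Diamond \cite{Di} and Kisin \cite{Ki2}, with
isotropy groups treated as in \cite{KW}. The level raising argument is due
to Ribet \cite{Ri} and Taylor \cite{Ta1}, and is iterated as in
\cite[\S3.5]{Ki2}.
\item In \S\ref{s:av} we construct $A$. Cutting a modular variety away from
its boundary is a classical device. The closest work in spirit is that of
Thorne \cite{Th}, who makes $A$ approximate $\rho$ modulo a high power of
$p$. His theorem needs no hypothesis on $\ol\rho$, but requires $\rho$ to be
potentially crystalline and ordinary.
\item In \S\ref{s:pmod} we deduce Theorem~\ref{main}.
\end{itemize}
No modularity lifting theorem or potential modularity theorem is quoted,
nor any result on the components of a deformation ring. Beyond standard
facts on Hilbert modular forms, abelian varieties and $p$-adic Hodge theory,
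we quote Kisin's classification of lattices (\S\ref{ss:kisin}), the
existence of Taylor--Wiles primes (\S\ref{ss:tw}), the theorem of
Moret-Bailly (\S\ref{ss:mb}) and the minimal compactification of Siegel
space (\S\ref{ss:moduli}). Each is stated where it is used.

\subsection
We keep the following notation.
\begin{itemize}
\item $E\subset\ol\Q_p$ is a finite extension of $\Q_p$, enlarged when
convenient. Its ring of integers is $\OO$, with uniformizer $\varpi$ and
residue field $k$.
\item Representations are continuous, Frobenius elements are arithmetic,
and $\chi_p$ has Hodge--Tate weight $-1$.
\item For a finite place $v$ we write $k_v$ for the residue field, $\bN v$
for its order, and $\rho_v$ for $\rho|_{G_{F_v}}$.
\item A weight two representation of a $p$-adic field is \emph{ordinary} if
it is crystalline and has an unramified quotient of rank one.
\end{itemize}

\section{Local deformation rings}\label{s:local}

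\subsection
Let $L$ be a finite extension of $\Q_\ell$ containing $\zeta_p$, where
$\ell=p$ is allowed. Put $d_L=[L:\Q_p]$ if $\ell=p$, and $d_L=0$ otherwise.
By a \emph{lift} we mean a homomorphism from $G_L$ to $\GL_2$ of some
coefficient ring, with determinant $\chi_p$ and trivial reduction. Let
$R^\Box$ be the universal ring of lifts. A lift to $\ol\Z_p$ is
\emph{special} if it is an extension of $1$ by $\chi_p$. It is \emph{flat}
if $\ell=p$ and it is crystalline of weight two. Below, $\ast$ stands for
$\spl$ (special) or, when $\ell=p$, for $\fl$ (flat).

\begin{proposition}\label{ring}
There is a quotient $R^\ast$ of $R^\Box$ whose $\ol\Z_p$-points are the
$\ast$-lifts, such that the tangent space at each closed point of
$\Spec R^\ast[1/p]$ has dimension at most $3+d_L$.
\end{proposition}

\begin{proof}
Define $R^\spl$ by the equations
\[
\tr r(g)=1+\chi_p(g),\qquad (r(g)-\chi_p(g))(r(g')-1)=0
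\qquad(g,g'\in G_L).
\]
Special lifts satisfy them. Conversely, let $r$ be a solution over $E'$ or
$E'[\varepsilon]$, with $E'/E$ finite, and choose $g$ with
$\chi_p(g)\ne1$. The kernel of $r(g)-\chi_p(g)$ is a rank one direct summand
containing the image of every $r(g')-1$. Hence $r$ is an extension of $1$ by
$\chi_p$. A tangent vector is thus determined by a first order deformation
of a line and a cocycle in $Z^1(G_L,E'(1))$. By Kummer theory
$H^1(G_L,E'(1))$ has dimension $1+d_L$, so the cocycles have dimension
$2+d_L$. The bound follows.

Define $R^\fl$ by requiring the Artinian quotients of a lift to come from
finite flat group schemes over $\OO_L$. This condition is stable under
subquotients and sums, so it does define a quotient \cite{Ram}. A
$\Z_p$-lattice satisfies it if and only if it is crystalline with weights in
$\{0,-1\}$ (\cite[Proposition~2.3.1]{Ray}, \cite[Corollary~2.2.6]{Ki1}).
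As the determinant is $\chi_p$, the points of $R^\fl$ are the flat lifts. A
tangent vector $R^\fl\to E'[\varepsilon]$ at $r$ has image finite over
$\OO$, so it is a crystalline cocycle with values in $\ad^0r$. By
\cite[Corollary~3.8.4]{BK} we have $h^1_f(\ad^0r)=h^0(\ad^0r)+d_L$. The
coboundaries have dimension $3-h^0(\ad^0r)$, and the sum is $3+d_L$.
\end{proof}

\subsection
Two $\ast$-lifts to $\OO$ are \emph{linked} if they lie on the same
connected component of $\Spec R^\ast[1/p]$. This equivalence relation is
preserved by restriction to a finite extension of $L$. It is unaffected by
enlarging $E$, because a connected $E$-scheme with a rational point is
geometrically connected.

Let $\OO\langle t\rangle$ be the $p$-adic completion of $\OO[t]$. A
\emph{path} is a representation $r_t:G_L\to\GL_2(\OO\langle t\rangle)$,
trivial modulo $\varpi$, whose specialization at every $t\in\OO$ is a
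$\ast$-lift. The induced map $R^\Box\to\OO\langle t\rangle$ factors through
$R^\ast$, since an element of $\OO\langle t\rangle$ vanishing on $\OO$ is
zero. As $\OO\langle t\rangle$ is a domain, $r_0$ and $r_1$ are linked.

\begin{proposition}\label{link}
The following pairs of lifts are linked:
\begin{enumerate}
\item two $\ast$-lifts conjugate under $\GL_2(\OO)$;
\item any two special lifts;
\item two flat lifts which contain characters that agree on inertia, and in
particular any two ordinary lifts.
\end{enumerate}
\end{proposition}

\begin{proof}
After enlarging $E$, the conjugating matrix in (1) is a scalar times a
product of elementary matrices. Multiply the off-diagonal entry of each of
these by $t$, and conjugate by the product. This is a path.

By (1), the lifts in (2) and (3) may be taken upper triangular. Multiplying
the upper right entry by $t$ links each to its diagonal part. This proves
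(2). In (3), the two diagonal parts differ by $\diag(\mu,\mu^{-1})$, with
$\mu$ unramified and $\mu(\Frob)=1+a$ for some $a\in\varpi\OO$. Replacing
$a$ by $ta$ gives a path.
\end{proof}

\subsection\label{ss:kisin}
Here is the main local result.

\begin{proposition}\label{triang}
Suppose that $\ell=p$ and that $E$ contains all conjugates of $L$. Every
flat lift to $\OO$ is linked to an upper triangular flat lift to $\OO$.
\end{proposition}

It comes down to a lemma on matrices.

\begin{lemma}\label{factor}
Let $X\in M_2(\OO[[u]])$ be upper triangular modulo $\varpi$. Suppose that
$\det X$ is a unit times $(u-a_1)\cdots(u-a_e)$, where $e\ge1$ and
$a_i\in\varpi\OO$. Then $X$ is a product of matrices over $\OO[[u]]$, each of
which is upper triangular or has the form
$\left(\begin{smallmatrix}1&0\\ \varpi s&1\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Let $e=1$, and write
$X=\left(\begin{smallmatrix}\alpha&\beta\\ \varpi\gamma&\delta
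\end{smallmatrix}\right)$. The image of $\alpha\delta$ in $k[[u]]$ has
valuation one, so $\alpha$ or $\delta$ is a unit. Accordingly $X$ equals
\[
\mat{1}{0}{\varpi\gamma/\alpha}{1}\mat{\alpha}{\beta}{0}{\det X/\alpha}
\quad\text{or}\quad
\mat{\det X/\delta}{\beta}{0}{\delta}\mat{1}{0}{\varpi\gamma/\delta}{1}.
\]
Now let $e>1$. The singular matrix $X(a_1)$ kills the first column of some
$g\in\GL_2(\OO)$. Hence $X=X'Y$, with $X'$ integral and
$Y=\diag(u-a_1,1)g^{-1}$. Row reduction over the discrete valuation ring
$k[[u]]$ gives $g'\in\GL_2(\OO[[u]])$ such that $g'Y$ is upper triangular
modulo $\varpi$. Then $X'g'^{-1}=X(g'Y)^{-1}$ is also upper triangular
modulo $\varpi$. Apply induction to $X'g'^{-1}$ and $g'Y$.
\end{proof}

To use the lemma we recall Kisin's classification. Let $W$ be the ring of
Witt vectors of the residue field of $L$, and $\mc E\in W[u]$ the minimal
polynomial of a uniformizer $\pi$. Give $\mf S=W[[u]]$ the Frobenius
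$\varphi$ with $\varphi(u)=u^p$. A \emph{Kisin module} is a finite free
$\mf S$-module $\mf M$ with a linear map $\varphi^*\mf M\to\mf M$ whose
cokernel is killed by $\mc E$. By \cite[\S\S1.2, 2.1, 2.2]{Ki1}, and in
particular Theorem~2.2.7 there, we have a covariant $\Z_p$-linear
equivalence $V$ from Kisin modules to stable lattices in crystalline
representations of $G_L$ with weights in $\{0,-1\}$. It has these
properties.
\begin{enumerate}
\item[(K1)] The restriction of $V(\mf M)(-1)$ to $L(\pi^{1/p^\infty})$
corresponds, under Fontaine's equivalence, to the \'etale $\varphi$-module
$\mf M[1/u]^\wedge$. In particular $V$ is exact and preserves ranks.
\item[(K2)] The $L$-vector space $(\mf M/\varphi^*\mf M)[1/p]$ is
functorially isomorphic to $\mathrm{gr}^0D_{\mathrm{dR}}(V(\mf M)[1/p])$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{triang}]
Write the lift as $V(\mf M)$, so that $\OO$ acts on $\mf M$. The ring
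$\mf S\otimes_{\Z_p}\OO$ is a product of copies of $\OO[[u]]$, indexed by
the embeddings $i:W\to\OO$. The corresponding factors of $\mf M$ have depth
two, so are free. They all have rank two, since $\varphi$ permutes them
cyclically. In any bases, Frobenius is thus given by matrices
$X_i\in M_2(\OO[[u]])$. The polynomial $i(\mc E)$ has distinct roots, all in
$\varpi\OO$. By (K2), having weight two is equivalent to
\begin{equation}\label{det}
\det X_i\in i(\mc E)\cdot\OO[[u]]^\times\quad\text{for all }i.
\end{equation}
The reduction of the lift is reducible, so by (K1) the module
$(\mf M/\varpi)[1/u]$ contains a $\varphi$-stable line. Choose bases adapted
to the intersection of this line with $\mf M/\varpi$. The $X_i$ are then
upper triangular modulo $\varpi$.

Factor each $X_i$ as in Lemma~\ref{factor}, and replace $\varpi s$ by $ts$
in every lower triangular factor. We get matrices $X_i(t)$ over
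$\OO[[t,u]]$ such that
\[
X_i(\varpi)=X_i,\qquad \det X_i(t)=\det X_i,\qquad
X_i(0)\text{ is upper triangular}.
\]
They define a $\varphi$-module $\mf N$, with $\varphi(t)=t$. For every
distinguished polynomial $q\in\OO[t]$, the quotient $\mf N/q$ is a Kisin
module. Put $V_q=V(\mf N/q)$, a module over $\OO[[t]]/q$ which is $\OO$-free
of rank $2\deg q$. Exactness gives $V_{qq'}/qV_{qq'}=V_q$. If $t$ divides
$q$, then $V_q$ has two generators by Nakayama's lemma, and so is free of
rank two over $\OO[[t]]/q$. By compactness, the inverse limit of the $V_q$
is a representation $r_t:G_L\to\GL_2(\OO[[t]])$.

The specialization of $r_t$ at $a\in\varpi\OO$ is $V_{t-a}$, which is
crystalline, and has weight two by \eqref{det}. At $a=\varpi$ we recover the
given lift, so $r_t$ has trivial reduction. At $a=0$ we get an extension of
two characters. The character $\chi_p^{-1}\det r_t$ is unramified, because
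its specializations are crystalline of weight zero. As $p$ is odd, it has a
unique square root with trivial reduction. Twist $r_t$ by the inverse of this
square root, and substitute $\varpi t$ for $t$. The result is a path from a
reducible lift to the given one, and Proposition~\ref{link}(1) takes care of
the choice of bases.
\end{proof}

\subsection\label{ss:match}
Now let $L/\Q_\ell$ be any finite extension. Let $r:G_L\to\GL_2(\OO)$ have
determinant $\chi_p$, and weight two if $\ell=p$. By the monodromy theorems
(see \cite{Be} for $\ell=p$), $r$ becomes semistable over a finite
extension. If its monodromy operator is non-zero, it is then an extension of
$\eta$ by $\eta\chi_p$ with $\eta^2=1$. So over some finite extension $r$ is
a special lift, or is unramified ($\ell\ne p$), or is a flat lift
($\ell=p$).

We say that two such representations \emph{match} if, over some finite
extension of $L$, they are both unramified, or both special lifts, or linked
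flat lifts. By Proposition~\ref{link}(1) this does not depend on the bases.

\section{Modularity lifting}\label{s:lift}

\subsection
Throughout \S\ref{s:lift}, $\rho$ and $\rho'$ are finitely ramified weight
two representations $G_F\to\GL_2(\OO)$ with determinant $\chi_p$. We assume
that they have the same reduction $\ol\rho$, that (A1) and (A2) hold, and
that $\rho'$ is modular. We prove two theorems, the second as a consequence
of the first.

\begin{theorem}\label{mlt}
If $\rho_v$ and $\rho'_v$ match at every finite place $v$, then $\rho$ is
modular.
\end{theorem}

\begin{theorem}\label{mltord}
Suppose that $[F(\zeta_p):F]>2$, that $\rho$ and $\rho'$ are potentially
ordinary above $p$, and that $\rho'$ is potentially unramified at all other
finite places. Then $\rho$ is modular.
\end{theorem}

\subsection\label{ss:forms}
By an \emph{eigenform} we mean a cuspidal Hilbert newform of parallel weight
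two and trivial central character, with its coefficient field embedded in
$\ol\Q_p$. We use the following standard facts.
\begin{enumerate}
\item[(H1)] An eigenform $f$ has a weight two representation $\rho_f$ with
determinant $\chi_p$, compatible with the local Langlands correspondence at
all finite places \cite{Ca1,Ta1,Sk}. Thus $f$ is unramified at $v$ exactly
when $\rho_{f,v}$ is unramified ($v\nmid p$) or crystalline ($v\mid p$). In
the crystalline case, $\rho_{f,v}$ is ordinary exactly when the eigenvalue of
$T_v$ is a unit. Also, $f$ is the twist of Steinberg by $\eta$ at $v$ exactly
when $\rho_{f,v}$ is an extension of $\eta$ by $\eta\chi_p$. Here
$\eta^2=1$, so $\eta=1$ if $\ol\rho_{f,v}$ is trivial.
\item[(H2)] Let $F'/F$ be a tower of totally real cyclic extensions. A two
dimensional representation of $G_F$ which is irreducible on $G_{F'}$ is
modular if and only if its restriction to $G_{F'}$ is \cite{La}.
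\item[(H3)] Given finite Galois extensions $L_v/F_v$ at finitely many finite
places, there is a totally real solvable extension of $F$ with these
completions. It can be taken linearly disjoint from any given finite
extension \cite[Lemma~4.1.2]{CHT}.
\end{enumerate}
In this section, a \emph{base change} means an extension as in (H2) which is
linearly disjoint from the field cut out by $\ol\rho$. That field contains
$\zeta_p$, so a base change preserves our hypotheses.

Suppose that $[F:\Q]$ is even, and let $\Sigma$ be a finite set of finite
places of even cardinality. Let $D$ be the quaternion algebra ramified at
$\Sigma$ and the infinite places. Write $D_f=D\otimes_F\A_f$, where $\A_f$ is
the ring of finite adeles of $F$. Let $U\subset D_f^\times$ be the unit group
of a maximal order. For a finite set $Q$ disjoint from $\Sigma$, let
$U_0(Q)\subset U$ be the subgroup of elements which are upper triangular
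modulo each $v\in Q$. For $U'\subset U$ open, let $S_2(U')$ be the module of
functions
\[
D^\times\backslash D_f^\times/U'\A_f^\times\longrightarrow\OO.
\]
The isotropy groups
$\Gamma_x=(x^{-1}D^\times x\cap U'\A_f^\times)/F^\times$ are finite. If
$\Gamma_x$ has an element of order $n$, then the ratio of its eigenvalues is
a primitive $n$th root of unity, of degree at most two over $F$.

On functions which factor through the reduced norm, the Hecke eigenvalues
are those of a reducible Galois representation. So these functions, and
their analogues modulo $\varpi$, vanish after localizing at a maximal ideal
$\mf m$ attached to $\ol\rho$. By the Jacquet--Langlands correspondence,
$S_2(U')_{\mf m}\otimes\ol\Q_p$ is then the sum of the $U'$-invariants in the
transfers to $D$ of the eigenforms belonging to $\mf m$. When $U'=U$, the
eigenforms which occur are those that are unramified outside $\Sigma$ and
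unramified twists of Steinberg on $\Sigma$, and each occurs once.

\subsection\label{ss:tw}
We start the proof of Theorem~\ref{mlt}. After a base change, $[F:\Q]$ is
even and there are finite sets of finite places $\Sigma\subset S$, with
$\#\Sigma$ even and $S$ containing the places above $p$, such that:
\begin{itemize}
\item outside $S$, both $\rho$ and $\rho'$ are unramified;
\item on $\Sigma$, both are special lifts;
\item on $S\setminus\Sigma$, they are linked flat lifts.
\end{itemize}
(For the parity conditions, use a quadratic extension split at $\Sigma$.)
Let $R_v$ be the ring $R^\spl$ of $F_v$ for $v\in\Sigma$, and the ring
$R^\fl$ for $v\in S\setminus\Sigma$. In both cases $\rho_v$ and $\rho'_v$ lie
on one connected component of $\Spec R_v[1/p]$, by
Proposition~\ref{link}(2).

Let $f_1,\dots,f_s$ be the eigenforms occurring in $S_2(U)$ with residual
representation $\ol\rho$. One of them gives $\rho'$, by (H1). Enlarge $E$ so
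that it contains their coefficients and $k$ contains the eigenvalues of
$\ol\rho$. \emph{Assume that $\rho$ is not modular}, and choose
$\gamma_a\in G_F$ with $\tr\rho(\gamma_a)\ne\tr\rho_{f_a}(\gamma_a)$ for
$1\le a\le s$.

For a finite set $Q$ of places, let $R_Q$ be the universal ring of
deformations of $\ol\rho$ with determinant $\chi_p$, unramified outside
$S\cup Q$. Adding a framing at each place of $S$ gives a ring
\[
R_Q^\Box\cong R_Q[[w_1,\dots,w_b]],\qquad b=4\#S-1,
\]
which is an algebra over $\widehat\bigotimes_{v\in S}R_v^\Box$. We quote the
existence of Taylor--Wiles primes in the following form
\cite[Proposition~3.2.5]{Ki2}. It is the only use of (A2).

\begin{proposition}\label{twprimes}
There is an integer $h$ with the following property. For every $n$ there is
a set $Q$ of $h$ places outside $S$ such that:
\begin{enumerate}
\item for $v\in Q$ we have $\bN v\equiv1\pmod{p^n}$, and $\ol\rho(\Frob_v)$
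has distinct eigenvalues;
\item $R_Q^\Box$ is topologically generated over
$\widehat\bigotimes_{v\in S}R_v^\Box$ by $g=h+\#S-1-[F:\Q]$ elements.
\end{enumerate}
\end{proposition}

Put $P=(\widehat\bigotimes_{v\in S}R_v)[[x_1,\dots,x_g]]$. By
Proposition~\ref{ring}, the tangent space at any closed point of
$\Spec P[1/p]$ has dimension at most
\begin{equation}\label{count}
3\#S+[F:\Q]+g=h+b.
\end{equation}

\subsection
We next construct the modules to be patched. Let $p^{n_0}$ bound the order
of the $p$-power roots of unity of degree at most two over $F$. For each
$n\ge1$ take a set $Q=\{v_1,\dots,v_h\}$ as in Proposition~\ref{twprimes},
with $n+n_0$ in place of $n$. Let $\Delta_i$ be the quotient of
$k_{v_i}^\times$ of order $p^n$, and $\delta_i$ a generator of it. The ratios
of diagonal entries define a surjection
$U_0(Q)\to\Delta=\prod\Delta_i$; call its kernel $U_1(Q)$. Put
\[
M_n=S_2(U_1(Q))_{\mf m},\qquad
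\mf m=(\varpi,\ T_v-\tr\ol\rho(\Frob_v):v\notin S\cup Q).
\]
The algebra $\T_n\subset\End(M_n)$ generated by these $T_v$ is reduced and
$\OO$-flat. By (H1) and \cite{Ca2} there is a surjection $R_Q\to\T_n$ taking
the universal trace of $\Frob_v$ to $T_v$. Choose $\sigma_i$ in the inertia
group at $v_i$ mapping to $\delta_i$ under class field theory, and define
elements of $R_Q$ by
\[
z_i=\tr\rho^{\mathrm{univ}}(\sigma_i)-2,\qquad
\tau=\prod_{a=1}^s\bigl(\tr\rho^{\mathrm{univ}}(\gamma_a)
-\tr\rho_{f_a}(\gamma_a)\bigr).
\]

\begin{lemma}\label{free}
The module $M_n$ is free of rank $m=2^hs$ over $\OO[\Delta]$, and $\tau$
kills its $\Delta$-coinvariants. The element $z_i$ acts on $M_n$ as
$\delta_i+\delta_i^{-1}-2$.
\end{lemma}

\begin{proof}
By the choice of $n_0$, the isotropy groups at level $U_0(Q)$ have trivial
image in $\Delta$. So $\Delta$ acts freely on the double coset space of level
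$U_1(Q)$. It follows that $M_n$ is free over $\OO[\Delta]$, and that summing
over $\Delta$ identifies its coinvariants with $S_2(U_0(Q))_{\mf m}$. No
eigenform in this last space is a twist of Steinberg at $v_i$, for the
eigenvalues of $\ol\rho(\Frob_{v_i})$ would then have ratio $\bN v_i=1$ in
$k$. The eigenforms which occur are therefore $f_1,\dots,f_s$, each $2^h$
times. This proves the first sentence.

Now take a Hecke eigenvector in $M_n\otimes\ol\Q_p$ on which $\Delta_i$ acts
by a character $\eta$. Its local component at $v_i$ is a constituent of a
principal series whose characters restrict to $\eta$ and $\eta^{-1}$ on the
units. By (H1), $\sigma_i$ has trace $\eta(\delta_i)+\eta(\delta_i)^{-1}$.
Such eigenvectors span, so the second sentence follows.
\end{proof}

Let $R_n$ be the quotient of $R_Q^\Box$ obtained by imposing the conditions
$R_v$ for $v\in S$. Choose a surjection $P\to R_n$ of
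$\widehat\bigotimes R_v$-algebras. The map
$R_Q^\Box\to\T_n[[w_1,\dots,w_b]]$ factors through $R_n$. Indeed, this can be
checked on $\ol\Z_p$-points of the target, where it follows from (H1). So $P$
acts on $M_n^\Box=M_n[[w_1,\dots,w_b]]$. This action commutes with that of
\[
\Lambda=\OO[[y_1,\dots,y_h,w_1,\dots,w_b]],
\]
where $1+y_i$ acts as $\delta_i$. By Lemma~\ref{free}, $M_n^\Box$ is free of
rank $m$ over $\Lambda/((1+y_i)^{p^n}-1)_i$. Fix a basis, and fix preimages
in $P$ of the elements $z_i$, $w_j$ and $\tau$ of $R_n$.

The representations $\rho$ and $\rho'$, with their given bases as framings,
define points $\xi_n,\xi'_n:P\to R_n\to\OO$. Both kill the $z_i$, and
$\xi_n(\tau)$ is non-zero and independent of $n$. The point $\xi'_n$ factors
through $\T_n[[w_1,\dots,w_b]]$, over which $M_n^\Box$ is finite and
faithful. Hence there is a surjection $\lambda_n:M_n^\Box\to\OO$ which is
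linear with respect to $\xi'_n$.

\subsection
We now let $n$ tend to infinity. For fixed $c$ and large $n$ we have
$M_n^\Box/\mf m_\Lambda^c=(\Lambda/\mf m_\Lambda^c)^m$. This is a fixed
finite module, on which $P$ can act in only finitely many ways. Since $z_i$
acts as $y_i^2/(1+y_i)$, the reduction of $\lambda_n$ modulo $\varpi^c$
factors through $M_n^\Box/\mf m_\Lambda^{c+h}$. Finally, $P$ and its set of
$\OO$-points are compact. So all of our data converge along a subsequence.
The limit consists of a $\Lambda$-linear action of $P$ on
$M_\infty=\Lambda^m$, elements $z_i,w_j,\tau\in P$, and points
$\xi,\xi':P\to\OO$, with the following properties.
\begin{enumerate}
\item[(a)] $z_i$ and $w_j$ act on $M_\infty$ as $y_i^2/(1+y_i)$ and $w_j$.
\item[(b)] $\tau M_\infty\subset(y_1,\dots,y_h)M_\infty$, while
$\xi(z_i)=0$ and $\xi(\tau)\ne0$.
\item[(c)] There is a $\xi'$-linear surjection $M_\infty\to\OO$.
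\item[(d)] On $R_v$, the points $\xi$ and $\xi'$ are given by $\rho_v$ and
$\rho'_v$.
\end{enumerate}

By (a), $M_\infty$ is a finite $P$-module on which
$\varpi,z_1,\dots,z_h,w_1,\dots,w_b$ is a regular sequence. Every
irreducible component of its support therefore has dimension at least
$1+h+b$. Let $Z$ be the support of $M_\infty[1/p]$ in $\Spec P[1/p]$, and
$x$ a closed point of $Z$. As $P$ is catenary, $Z$ has dimension at least
$h+b$ at $x$. Comparing with \eqref{count}, we see that $P_x$ is regular of
dimension $h+b$, hence a domain, and that $Z$ contains a neighborhood of $x$.
Every point of $Z$ specializes to a closed one, so $Z$ is both open and
closed.

The points $\xi$ and $\xi'$ lie on the same connected component of
$\Spec P[1/p]$. To see this, pass from one to the other by changing one
tensor factor of $P$ at a time. By (d), each step takes place in the image of
a connected component of some $\Spec R_v[1/p]$, or in the image of
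$\Spec\OO[[x_1,\dots,x_g]][1/p]$. Since $\xi'\in Z$ by (c), we get
$\xi\in Z$.

On the other hand, (a) and (b) give
$\tau^{h+1}M_\infty\subset(z_1,\dots,z_h)M_\infty$. Thus the non-zero scalar
$\xi(\tau)^{h+1}$ kills $M_\infty\otimes_{P,\xi}E$, and $\xi\notin Z$. This
contradiction proves Theorem~\ref{mlt}.

\subsection
We deduce Theorem~\ref{mltord} by raising the level. After a base change
there is a finite set $\Sigma_1$ of places prime to $p$ such that $\rho$ is a
special lift on $\Sigma_1$ and is unramified at the other places prime to
$p$. We may also assume that the following holds with $\Sigma=\emptyset$:
\begin{quote}
there is an eigenform $f$ with $\ol\rho_f\cong\ol\rho$ which is Steinberg on
a subset $\Sigma$ of $\Sigma_1$, unramified elsewhere, and ordinary above $p$.
\end{quote}
We show by induction on $\#(\Sigma_1\setminus\Sigma)$ that this makes $\rho$
modular. If $\Sigma=\Sigma_1$, then $\rho$ and $\rho_f$ match everywhere by
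Proposition~\ref{link}(3), and Theorem~\ref{mlt} applies.

Otherwise make a quadratic base change in which $\Sigma$ splits and
$\Sigma_1\setminus\Sigma$ is inert. This leaves
$\#(\Sigma_1\setminus\Sigma)$ unchanged, and makes $[F:\Q]$ and $\#\Sigma$
even. Pick $v\in\Sigma_1\setminus\Sigma$. Let $\mf m$ be the maximal ideal
defined by $f$ in the algebra of the $T_w$ with $w\notin\Sigma_1$, now
\emph{including} the $w$ above $p$. Consider the sum of the two degeneracy
maps,
\[
\iota:S_2(U)_{\mf m}^{\oplus2}\longrightarrow S_2(U_0(v))_{\mf m}.
\]
If $(\phi_1,\phi_2)$ is in the kernel of $\iota$ modulo $\varpi$, then
$\phi_1$ is invariant under two adjacent maximal compact subgroups of
$\GL_2(F_v)$, and hence under $\SL_2(F_v)$. By strong approximation it
factors through the reduced norm, and so is zero. Thus $\iota$ is injective
modulo $\varpi$.

Suppose that every eigenform in the target is unramified at $v$. The two
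sides then have equal rank, so $\iota$ is an isomorphism. Because
$[F(\zeta_p):F]>2$, the groups $\Gamma_x$ have order prime to $p$. So the
pairings $\sum_x\phi(x)\phi'(x)/\#\Gamma_x$ are perfect, and they remain so
after localization since the $T_w$ are self-adjoint. It follows that
\[
\iota^*\iota=\mat{\bN v+1}{T_v}{T_v}{\bN v+1}
\]
is invertible. But $\ol\rho_v$ is trivial, so $\bN v+1$ and the eigenvalue of
$T_v$ on $f$ both reduce to $2$. This is a contradiction.

Some eigenform $f'$ in the target is therefore ramified at $v$. It is an
unramified twist of Steinberg on $\Sigma\cup\{v\}$, and the twists are
trivial by (H1). It is unramified elsewhere. It is ordinary because
$T_w\notin\mf m$ for $w\mid p$. Replacing $f$ by $f'$ completes the
induction.

\section{Abelian varieties with prescribed reduction}\label{s:av}

\subsection
Let $K$ be a totally real field of degree $d$, with different $\mf d$. An
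\emph{RM variety} (for $K$) is a principally polarized abelian variety of
dimension $d$, with an action of $\OO_K$ fixed by the Rosati involution. In
characteristic zero its Tate modules at the primes of $K$ have rank two and
cyclotomic determinant. Over a number field they form a compatible system,
with Frobenius traces in $K$. This section proves the following.

\begin{theorem}\label{av}
Let $\rho:G_F\to\GL_2(\OO)$ be finitely ramified of weight two, with
determinant $\chi_p$. Let $\ell\ne p$ be an odd prime above which $\rho$ is
potentially unramified, and let $\ol r:G_F\to\GL_2(\F_\ell)$ have cyclotomic
determinant. After enlarging $E$, there are a totally real field $K$ with
$K\otimes\Q_p=E$, primes $\mf p\mid p$ and $\mf l\mid\ell$ of $K$, and a
finite set $S_0$ of places of $F$ with the following property.

For every finite set $S_1$ of places disjoint from $S_0$, there are a finite
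totally real extension $F_1/F$, completely split at $S_1$, and an RM variety
$A/F_1$ such that:
\begin{enumerate}
\item $A[\mf p]\cong\ol\rho|_{G_{F_1}}$ and
$A[\mf l]\cong\ol r|_{G_{F_1}}\otimes k_{\mf l}$;
\item $T_pA$ and $\rho$ match at every finite place of $F_1$;
\item $A$ has potentially good ordinary reduction above $\ell$.
\end{enumerate}
\end{theorem}

\subsection\label{ss:mb}
The theorem of Moret-Bailly \cite[Th\'eor\`eme~1.3]{MB} gives the following.
Let $Y$ be a smooth, geometrically connected, quasi-projective variety over a
number field $F$. For finitely many places $v$, let $L_v/F_v$ be finite
Galois and let $\Omega_v\subset Y(L_v)$ be non-empty, open and Galois stable.
Then there are a finite extension $F_1/F$ and a point $x\in Y(F_1)$ such that
every $F$-embedding $F_1\to\ol F_v$ lands in $L_v$ and takes $x$ into
$\Omega_v$.

We need to control the remaining places as well. Let
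$\infty=(1:0:\dots:0)\in\PP^N(\Z)$.

\begin{proposition}\label{mb}
Let $X/F$ be smooth, geometrically connected and quasi-projective, of
dimension at least two. Let $j:X\to\PP^N_F$ be a morphism with finite fibers.
Let $S$ be a finite set of places containing the infinite ones, and let
$\Omega_v\subset X(F_v)$ be non-empty and open for $v\in S$. Then there are a
finite extension $F_1/F$, completely split at $S$, and $x\in X(F_1)$ such
that:
\begin{enumerate}
\item $x\in\Omega_v$ at each place of $F_1$ above $v\in S$;
\item $j(x)$ does not reduce to $\infty$ at any other place of $F_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a linear form $\lambda=a_0t_0+\dots+a_Nt_N$, let $Y\subset X$ be the
inverse image of the hyperplane $\lambda=0$. By Bertini's theorem
\cite[\S6]{Jo}, there is a dense Zariski open set of $\lambda$ for which
$a_0\ne0$ and $Y$ is smooth and geometrically connected, of positive
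dimension.

For $v\in S$ the set $\Omega_v$ is Zariski dense, so it contains a point at
which $dj\ne0$. Choose a linear form over $F_v$ whose pullback vanishes at
that point with non-zero derivative. By the implicit function theorem, every
nearby form also vanishes somewhere on $\Omega_v$. By weak approximation we
can therefore choose $\lambda$ over $F$, in the Zariski open set above, so
that $Y(F_v)$ meets $\Omega_v$ for all $v\in S$. Scale it so that $a_0=1$.

Let $S'$ be the finite set of places outside $S$ at which some $a_i$ is not
integral. If $v\notin S\cup S'$, then \emph{no} $\ol F_v$-point of the
hyperplane reduces to $\infty$. If $v\in S'$, then \emph{some} point of
$j(Y(\ol F_v))$ does not reduce to $\infty$. For otherwise the $t_i/t_0$
would be bounded regular functions on $Y(\ol F_v)$. A non-constant function
omits only finitely many values, so they would be constant, whereas $j$ has
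finite fibers.

For $v\in S'$, choose a finite Galois extension $L_v$ over which such a point
is defined. Let $\Omega_v$ be the set of $y\in Y(L_v)$ for which $j(y)$ does
not reduce to $\infty$. It is non-empty, open and Galois stable. Now apply
Moret-Bailly's theorem to $Y$, with these sets for $v\in S'$ and the sets
$\Omega_v\cap Y(F_v)$ for $v\in S$.
\end{proof}

\subsection\label{ss:rm}
We next produce RM varieties over local fields. Let $B$ be a complex abelian
variety of dimension $d$, with an action of $K$ up to isogeny. Choose a
$K$-basis $e_1,e_2$ of $H_1(B,\Q)$ which is positively oriented at every real
place of $K$. Then $\tr_{K/\Q}\circ\det$ is a unimodular Riemann form on
$\OO_Ke_1\oplus\mf d^{-1}e_2$. So $B$ is $K$-linearly isogenous to an RM
variety. The same holds over the algebraic closure of a local field of
characteristic zero, since that field is isomorphic to $\C$.

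Take $B=C\otimes\OO_K$, where $C$ is a Tate curve or an elliptic curve with
good ordinary reduction. We obtain RM varieties with toric reduction, and
with good ordinary reduction. The next lemma supplies the other case we need.

\begin{lemma}\label{cm}
Suppose that $K\otimes\Q_p=E$. Let $L/\Q_p$ be finite, and let
$\psi:G_L\to\OO^\times$ be crystalline with weights in $\{0,-1\}$. Over some
finite extension of $L$ there is an RM variety $B$ with good reduction, such
that $T_pB$ contains a character which agrees with $\psi$ on inertia.
\end{lemma}

\begin{proof}
Enlarge $L$ to contain all conjugates of $E$. For each $\sigma:E\to L$ we
have $E(\psi)\otimes_{E,\sigma}\C_p\cong\C_p(n_\sigma)$, with
$n_\sigma\in\{0,1\}$. Let $H$ be an imaginary quadratic field in which $p$
splits, so that $KH\otimes\Q_p=E\times E$. Composing $\sigma$ with the two
projections gives complex conjugate embeddings $\sigma_1,\sigma_2$ of $KH$.
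Thus
\[
\Phi=\{\sigma_1:n_\sigma=1\}\cup\{\sigma_2:n_\sigma=0\}
\]
is a CM type. Let $B/\ol L$ have complex multiplication by $KH$, with
$\Lie B$ of type $\Phi$. After an isogeny it is an RM variety. After
enlarging $L$, it is defined over $L$ together with its endomorphisms and
polarization, and has good reduction.

The two factors of $E\times E$ split $T_pB[1/p]$ as $\psi_1\oplus\psi_2$. In
the Hodge--Tate decomposition of $T_pB\otimes\C_p$, the part isotypic for
$\C_p(1)$ is $\Lie B\otimes\C_p(1)$. So $\psi_1$ has the same integers
$n_\sigma$ as $\psi$. The ratio $\psi_1/\psi$ is crystalline of weight zero,
and hence unramified.
\end{proof}

\subsection\label{ss:moduli}
The semistable reduction of an RM variety over a local field is either good
or toric. Indeed, $\OO_K$ acts on the character group of the toric part,
which has rank at most $d$. In the split toric case, the uniformization shows
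that the Tate module at any prime of $K$ is an extension of the trivial
character by the cyclotomic one.

To tell the two cases apart we use the minimal compactification $\mc A_d^*$
of the coarse moduli scheme $\mc A_d$ of principally polarized abelian
varieties \cite[Theorem~V.2.3]{FC}. It is projective over $\Z$, and is
stratified by the $\mc A_i$ with $0\le i\le d$. The point of an abelian
variety over a local field reduces to the point of the abelian part of its
semistable reduction. Embed $\mc A_d^*$ in $\PP^N_\Z$ so that
$\mc A_0=\Spec\Z$ is the section $\infty$. Then \emph{an RM variety has
potentially good reduction if and only if its point does not reduce to
$\infty$.}

\subsection
We can now prove Theorem~\ref{av}. Let $S$ consist of the infinite places,
the places above $p\ell$, and the places where $\rho$ ramifies.

\emph{The field $K$.} For finite $v\in S$ choose a finite extension
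$L_v/F_v$ over which $\rho$ is unramified, a special lift or a flat lift
(\S\ref{ss:match}). If more than one description applies, fix one, taking
``unramified'' for $v\mid\ell$. Enlarge $E$ to contain the conjugates of the
$L_v$ with $v\mid p$, and so that $E\ne\Q_p$. At each flat place,
Proposition~\ref{triang} links $\rho|_{G_{L_v}}$ to a flat lift containing a
character $\psi_v:G_{L_v}\to\OO^\times$. By Krasner's lemma and weak
approximation there is a totally real field $K$ with $K\otimes\Q_p=E$. Its
degree $d$ is at least two. Let $\mf p$ be its prime above $p$, and $\mf l$
any prime above $\ell$.

\emph{The moduli space.} Fix a generator of $\mf d^{-1}$ modulo $\mf{pl}$,
so that the Weil pairing identifies the determinants of $A[\mf p]$ and
$A[\mf l]$ with $k(1)$ and $k_{\mf l}(1)$. Let $X/F$ classify RM varieties
$A$ with isomorphisms $A[\mf p]\cong\ol\rho$ and
$A[\mf l]\cong\ol r\otimes k_{\mf l}$ respecting determinants. These objects
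have no automorphisms: the order of one would be a power of both $p$ and
$\ell$. The scheme $X$ is a twisted Hilbert modular variety, smooth and
quasi-projective of dimension $d$ (\cite[\S1]{Rap}; compare \cite{Ta2}). It
is geometrically connected, because $X(\C)$ is the quotient of a product of
upper half planes by the principal congruence subgroup of level $\mf{pl}$ in
$\SL(\OO_K\oplus\mf d^{-1})$. The map $j:X\to\mc A_d\subset\PP^N$ has finite
fibers, since an abelian variety has only countably many endomorphisms.

By the Lang--Weil estimate and Hensel's lemma, $X(F_v)\ne\emptyset$ for all
$v$ outside a finite set $S_0\supset S$. Let $S_1$ be disjoint from $S_0$.

\emph{Local points.} The RM variety
$(K\otimes\C)/(\OO_K+\sqrt{-1}\,\mf d^{-1})$ is defined over $\R$. Over a
field of odd characteristic, any two involutions in $\GL_2$ of determinant
$-1$ are conjugate, by a matrix of any prescribed determinant. Hence
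$X(F_v)\ne\emptyset$ for real $v$.

For finite $v\in S$, enlarge $L_v$ and use \S\ref{ss:rm} to choose an RM
variety $B_v/L_v$ as follows.
\begin{itemize}
\item At an unramified place, $B_v$ has good ordinary reduction.
\item At a special place, $B_v$ has toric reduction.
\item At a flat place, $B_v$ is given by Lemma~\ref{cm} applied to $\psi_v$.
\end{itemize}
Enlarge $L_v$ again, so that it is Galois over $F_v$ and $B_v$ underlies a
point $x_v\in X(L_v)$. At a flat place, $T_pB_v$ and $\rho|_{G_{L_v}}$ are now
linked flat lifts, by Proposition~\ref{link}(3). By (H3) there is a totally
real extension of $F$, completely split at $S_1$, with completions $L_v$.
Replace $F$ by it, and $S$ and $S_1$ by the sets of places above them. We then
have $x_v\in X(F_v)$.

\emph{Neighborhoods.} Let $v\in S$ be finite, and $n\ge1$. For $x\in X(F_v)$
near $x_v$, the points $j(x)$ and $j(x_v)$ have the same reduction. So the
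corresponding variety $A_x$ is potentially good, ordinary or toric whenever
$B_v$ is. Moreover, the fibers of a finite \'etale cover of $X$ are locally
constant on $X(F_v)$, by the inverse function theorem. So for $x$ near $x_v$
we have $A_x[\ell p^n]\cong B_v[\ell p^n]$ as $\OO_K[G_{F_v}]$-modules.

Suppose that $v$ is a flat place. Inertia acts on $T_\ell A_x$ through a
finite group, and trivially modulo the odd prime $\ell$. It therefore acts
trivially, and $A_x$ has good reduction. Thus $T_pA_x$ is a flat lift,
congruent to $T_pB_v$ modulo $p^n$ in a suitable basis. Each of the finitely
many idempotents of $R^\fl[1/p]$ is a continuous function on $\OO$-points. So
the two lifts are linked if $n$ is large.

In every case, then, $x_v$ has a neighborhood $\Omega_v$ on which $T_pA_x$
matches $\rho_v$, and on which (3) holds if $v\mid\ell$. For $v$ real or in
$S_1$, put $\Omega_v=X(F_v)$.

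\emph{Conclusion.} Apply Proposition~\ref{mb} with the set $S\cup S_1$. We
get a totally real field $F_1$, completely split at $S_1$, and an RM variety
$A/F_1$. It satisfies (1) and (3), and it satisfies (2) above $S$. Outside
$S\cup S_1$ it has potentially good reduction by \S\ref{ss:moduli}, while
$\rho$ is unramified, so (2) holds there too. To obtain (2) above $S_1$ as
well, we make the choices there slightly more carefully. Take $S_0$ so large
that $j$ is non-constant on a smooth, geometrically connected model of $X$
modulo every $v\notin S_0$, and that the Lang--Weil estimate gives a
$k_v$-point outside $j^{-1}(\infty)$. For $v\in S_1$, shrink $\Omega_v$ to the
set of points whose image under $j$ does not reduce to $\infty$. This is open,
and non-empty by Hensel's lemma. Then $A$ has potentially good reduction above
$S_1$, and Theorem~\ref{av} is proved.

\section{Potential modularity}\label{s:pmod}

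\subsection
Let $\rho$ and $M$ be as in Theorem~\ref{main}. We first choose the auxiliary
representation. Let $\ell>5$ be a prime different from $p$, with
$\ell\equiv1\pmod4$, such that $F$ and $\rho$ are unramified above $\ell$. Let
$r$ be the $\ell$-adic Tate module of the elliptic curve $y^2=x^3-x$, which
has complex multiplication by $\Z[\sqrt{-1}]$. Then $r$ is ordinary at $\ell$
and potentially unramified elsewhere. Over any totally real field it is
irreducible and induced from an algebraic Hecke character of a CM extension.
It is therefore modular over every such field.

The group $G_{F(\sqrt{-1})}$ acts on $\ol r$ through the diagonal torus of
$\GL_2(\F_\ell)$. Inertia groups above the two primes of $\Z[\sqrt{-1}]$
dividing $\ell$ act by $\diag(\ol\chi_\ell,1)$ and $\diag(1,\ol\chi_\ell)$, so
the image is the whole torus. Hence $\ol r(G_F)$ is its normalizer. The
subgroup of determinant one is absolutely irreducible, so $\ol r|_{G_F}$
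satisfies (A1). Also $[F(\zeta_\ell):F]=\ell-1>2$.

Let $M'$ be a finite Galois extension of $F$ containing $M$, $\zeta_p$, and
the fields cut out by $\ol\rho$ and $\ol r$.

\subsection
We next normalize the determinant, by an argument which \cite{Sn} credits to
Bhatt. Write $\det\rho=\psi\chi_p$. The obstruction to extracting a square
root of $\psi$ lies in $H^2(G_F,\{\pm1\})=\Br(F)[2]$. It vanishes at the real
places, because $\rho$ is odd. So it is killed by any quadratic extension
$F_0/F$ which is inert at the finitely many places where it is non-zero.
Choose $F_0$ totally real and not contained in $M'$. Write
$\psi|_{G_{F_0}}=\eta^2$, and put $\rho_0=\eta^{-1}\otimes\rho|_{G_{F_0}}$.
This has determinant $\chi_p$, and we may take it to have values in
$\GL_2(\OO)$.

Apply Theorem~\ref{av} over $F_0$ to $\rho_0$ and $\ol r$. We choose $S_1$ as
in \cite[Proposition~2.1]{HSBT}. By Chebotarev's theorem there is a finite set
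of places of $F$, split in $F_0$, unramified in $M'$ and not below $S_0$,
whose Frobenius elements meet every conjugacy class of $\Gal(M'/F)$. Let $S_1$
be the set of places above them. We obtain $F_1$ and $A$. Let $F'$ be the
Galois closure of $F_1$ over $F$. It is totally real, and the chosen places
split completely in it. Hence $F'\cap M'=F$.

\subsection
Finally, let $F''\supset F'$ be a totally real number field linearly disjoint
from $M'$ over $F$. Over $F''$, both $\ol\rho_0$ and $\ol r$ satisfy (A1) and
(A2) for their respective primes, and $[F''(\zeta_\ell):F'']>2$.

Theorem~\ref{mltord}, applied at $\ell$ to $T_{\mf l}A$ and $r$, shows that
$T_{\mf l}A$ is modular over $F''$. So is $T_pA$, which has the same
Frobenius traces in $K$. Since $T_pA$ and $\rho_0$ have the same reduction and
match at every finite place, Theorem~\ref{mlt} shows that $\rho_0$ is modular
over $F''$. Twisting by $\eta$, we conclude that $\rho|_{G_{F''}}$ is modular.
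This proves Theorem~\ref{main}.

\end{document}
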